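\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Short proofs for the barcode entropy of Reeb flows]{Short proofs for the barcode entropy of Reeb flows on Liouville-fillable contact manifolds}
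\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Fender, Lee and Sohn: the barcode entropy of symplectic homology depends only on the contact boundary, and it does not exceed the topological entropy of the Reeb flow. Both proofs take place in the direct limit that defines symplectic homology, so its barcode never has to be compared with the barcode of a Hamiltonian. No condition on the first Chern class is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The action filtration makes Floer homology a \emph{persistence module}. Since Polterovich and Shelukhin \cite{PS} brought this point of view to Hamiltonian dynamics, the resulting barcodes have become a standard tool; see \cite{PRSZ}. This note is about the barcode of symplectic homology and its relation to the entropy of Reeb flows.

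Exponential growth of Floer homology can force positive topological entropy, as in the work of Frauenfelder and Schlenk \cite{FS}, Macarini and Schlenk \cite{MS}, and Alves and Meiwes \cite{AM}. Those results count classes that survive to infinite action. \c{C}ineli, Ginzburg and G\"urel \cite{CGG} instead counted all bars longer than a fixed $\epsilon$, and called the resulting growth rate \emph{barcode entropy}. They bounded it by the topological entropy for Hamiltonian diffeomorphisms, and Ginzburg, G\"urel and Mazzucchelli \cite{GGM} did the same for geodesic flows. Fender, Lee and Sohn \cite{FLS} then defined the \emph{$\SH$-barcode entropy} of a Liouville domain with non-degenerate boundary. Assuming that the first Chern class vanishes, they showed that
\begin{itemize}
\item two fillings of the same contact form give the same value, and
\item this value is at most the topological entropy of the Reeb flow.
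\end{itemize}

The subject was taken further by \c{C}ineli, Ginzburg, G\"urel and Mazzucchelli \cite{CGGM}. They noted that the Chern class condition appears immaterial for the second statement, and expected the first to hold without it. Fernandes \cite{Fer} proved both statements for wrapped Floer homology, with no such condition. The lecture notes \cite{Notes} survey the area, and Gong and Hu \cite{GH} give a related volume bound for translated points.

The treatments in \cite{FLS, CGGM, Fer} share a preliminary step. One fixes a radial Hamiltonian $H$, identifies the barcodes of its multiples with reparametrized truncations of the limiting barcode, and deduces that two definitions of barcode entropy agree. The inequality is then proved for the flow of $H$ and transferred back to the Reeb flow. We show that this step can be left out.

\subsection{Results}

Let $(Y,\alpha)$ be a closed contact manifold with a non-degenerate contact form and Reeb flow $\mu=\{\mu^\tau\}$. For a Liouville filling $(W,\lambda)$, let $b_\epsilon(T)$ count the bars of symplectic homology that are longer than $\epsilon$ and begin below $T$. Its exponential growth rate is $\hbar^{\SH}_\epsilon(W,\lambda)$, and the limit as $\epsilon\searrow0$ is $\hbar^{\SH}(W,\lambda)$.

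\begin{thm}[= Theorem \ref{thm filling}]\label{intro filling}
There is a constant $c>0$, depending only on $(Y,\alpha)$, such that any two Liouville fillings of $(Y,\alpha)$ satisfy
\[\hbar^{\SH}_\epsilon(W_1,\lambda_1)=\hbar^{\SH}_\epsilon(W_2,\lambda_2)\quad\text{for }0<\epsilon<c.\]
In particular, $\hbar^{\SH}(W_1,\lambda_1)=\hbar^{\SH}(W_2,\lambda_2)$.
\end{thm}

The idea is that symplectic homology in a short positive action window does not see the filling, because no Floer cylinder in the window has enough energy to cross the collar. The \emph{dimensions} of these window groups already determine the short bars, and the theorem follows by counting endpoints.

The collar estimate and the endpoint count are taken from \cite[Section 4.2]{FLS}. The passage to windows replaces the Morse--Bott analysis, the matching of barcodes, and the lemma on non-Archimedean orthogonal bases used there. Localization in short windows is a familiar device; see for instance \cite{Hein}.

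For the second result, let $v(T)$ be the largest volume of the graph of $\mu^\tau$ in $Y\times Y$ for $0\le\tau\le T$.

\begin{thm}[= Theorem \ref{thm entropy}]\label{intro entropy}
For every Liouville filling $(W,\lambda)$ of $(Y,\alpha)$ and every $\epsilon>0$, there is a constant $C$ such that
\[b_\epsilon(T)\le C(1+T)^2\,v(T+2)\quad\text{for all }T\ge0.\]
Consequently, $\hbar^{\SH}(W,\lambda)\le\htop(\mu)$.
\end{thm}

The main observation is a volume bound that is \emph{uniform over all convex radial Hamiltonians} $H=h(r)$. Over the region $\{h'<T\}$, the graph of the time-one map of $H$ has volume at most $C(1+T)v(T)$, however steep $h$ is and however sharply it bends. Indeed, $h''$ enters only through $\int h''\,dr\le T$. We may therefore go as far out in the direct system as we like at no cost. There, the rank of a persistence map is bounded by a number of periodic orbits, simply by the definition of a direct limit.

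Thus we need no comparison of barcodes, no reparametrization of the action, no isometry theorem, and no barcodes of degenerate Hamiltonians. The entropy of a Hamiltonian flow does not appear either: Yomdin's theorem is applied to the Reeb flow itself.

We keep the Lagrangian tomograph and the Crofton inequality of \cite{CGG}, and prove the version that we need. The form of the perturbation, and the use of the action to discard distant fixed points, come from \cite[Section 5.3]{FLS}. Bounding a rank by factoring a continuation map through an intermediate Hamiltonian is the sandwich argument of \cite{FS, MS}.

Apart from the standard construction of filtered symplectic homology and its barcode, we quote two substantial results: the monotonicity lemma for holomorphic curves (Lemma \ref{lem monotonicity}) and Yomdin's theorem (Theorem \ref{thm Yomdin}).

\subsection{Further directions}

Our proof of Theorem \ref{intro entropy} also applies to degenerate contact forms; see Remark \ref{rmk degenerate}. The same is true of the geometric half of Theorem \ref{intro filling}, namely Proposition \ref{prop windows}. The endpoint count, however, uses local finiteness of the barcode, and we do not pursue a replacement for it. One may also ask for the best power of $1+T$ in Theorem \ref{intro entropy}.

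\section{Preliminary: Persistence modules}\label{sec persistence}

We work over $\Z_2$ and without gradings. In this section, $V=(V_t,\pi_{s,t})$ is a direct sum of interval modules. Its \emph{bars} have the form $(p,q]$ with $0\le p<q\le\infty$, where $(p,\infty]$ means $(p,\infty)$. Bars are counted with multiplicity. We assume that $V$ is \emph{locally finite}: only finitely many bars begin below any given $T$. Set
\[b_\epsilon(T):=\#\{\text{bars }(p,q]\ :\ p<T,\ q-p>\epsilon\}.\]
The following two elementary lemmas are all the persistence theory that we use.

\subsection{Long bars and ranks}

\begin{lem}\label{lem ranks}
For $\epsilon>0$ and $T\ge0$,
\[b_{2\epsilon}(T)\le\sum_{1\le k\le T/\epsilon+1}\rank\pi_{k\epsilon,(k+1)\epsilon}.\]
\end{lem}

\begin{proof}
The rank of $\pi_{s,t}$ is the number of bars containing both $s$ and $t$. A bar $(p,q]$ with $p<T$ and $q-p>2\epsilon$ contains $k\epsilon$ and $(k+1)\epsilon$, where $k$ is the integer with $p<k\epsilon\le p+\epsilon$.
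\end{proof}

\subsection{Short bars and windows}

For $a<b$, put
\[D(a,b):=\dim\ker\pi_{a,b}+\dim\coker\pi_{a,b}.\]
A bar contributes to the kernel if $p<a\le q<b$, and to the cokernel if $a\le p<b\le q$. So $D(a,b)$ is the number of bars with \emph{exactly one} endpoint in $[a,b)$.

\begin{lem}\label{lem windows}
Let $V^1$ and $V^2$ be as above, and let $\beta_j$ be the number of bars of $V^j$ that begin at $0$. Suppose that $D^1(a,b)=D^2(a,b)$ whenever $0<a<b\le a+c$. Then $V^1$ and $V^2$ have the same bars $(p,q]$ with $0<p<q<p+c$, and
\[b^1_\epsilon(T)\le2\,b^2_\epsilon(T)+\beta_1+\beta_2\quad\text{for }0<\epsilon<c\text{ and all }T.\]
\end{lem}

\begin{proof}
Let $0<p<q<p+c$, and let $\eta>0$ be sufficiently small. In either module, the number of bars with an endpoint at $p$ is $D(p,p+\eta)$. Moreover, by inclusion--exclusion as in \cite{CEH}, twice the multiplicity of $(p,q]$ equals
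\[D(p,q)+D(p+\eta,q+\eta)-D(p,q+\eta)-D(p+\eta,q).\]
To see this, note that as far as endpoints are concerned, the four windows differ only in which of $p$ and $q$ they contain. The bar $(p,q]$ contributes $1+1-0-0$. Any other bar lacks one of these two endpoints, so its contributions cancel in pairs. This proves the first claim.

Call a bar $(p,q]$ \emph{short} if $p>0$ and $q-p\le\epsilon$. The two modules have the same short bars, and the same number of endpoints at each positive point. Hence they have the same number $n(T)$ of endpoints in $(0,T)$ that belong to bars which are not short. Such a bar begins at $0$ or is longer than $\epsilon$. Therefore $b^1_\epsilon(T)\le n(T)+\beta_1$ and $n(T)\le2\,b^2_\epsilon(T)+\beta_2$.
\end{proof}

\section{Barcode entropy}\label{sec entropy def}

\subsection{Setting and notations}

Let $(W,\lambda)$ be a Liouville domain of dimension $2n$ with boundary $Y$ and $\lambda|_Y=\alpha$, and let $R$ be the Reeb vector field. The Liouville flow identifies part of the completion $\hW$ with $(0,\infty)_r\times Y$, where $\lambda=r\alpha$ and $\hW\setminus W=\{r>1\}$.

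Time is denoted by $\theta\in S^1=\R/\Z$. A Hamiltonian $H:S^1\times\hW\to\R$ has vector field $X_H$, defined by $d\lambda(X_H,\cdot)=-dH$, flow $\phi_H^\theta$, and time-one map $\phi_H$. The action of a loop $\gamma$ is
\[\cA_H(\gamma)=\int_\gamma\lambda-\int_0^1H(\theta,\gamma(\theta))\,d\theta.\]
By an \emph{orbit} we mean a $1$-periodic orbit, in any free homotopy class.

\begin{definition}
A Hamiltonian $H$ is \textbf{linear at infinity} if $H=\kappa r+\mathrm{const}$ for large $r$, where the \textbf{slope} $\kappa>0$ is not the period of a closed Reeb orbit. Such an $H$ is
\begin{itemize}
\item \textbf{admissible} if $H<0$ on $S^1\times W$;
\item \textbf{radial} if $H=0$ on $W$ and $H=h(r)$ on $\{r\ge1\}$, where $h$ is convex and is linear on $[2,\infty)$.
\end{itemize}
\end{definition}

Fix radial Hamiltonians $F_k$ that are linear on $\{r\ge1+1/k\}$ and have slopes $\kappa_k\to\infty$. For every admissible $K$, there is $\delta>0$ such that
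\begin{equation}\label{eqn cofinal}
K+\delta\le F_k\quad\text{for all large }k.
\end{equation}
Indeed, for small $\delta$ and $\eta$ we have $K+\delta\le0\le F_k$ outside $\{r>1+\eta\}$. On $\{r>1+\eta\}$, we have $F_k\ge\kappa_k(r-1-1/k)$, while $K$ grows linearly.

\subsection{Hamiltonian Floer homology in an action window}

We recall the standard construction; see \cite{Sal, Vit}. Almost complex structures are $d\lambda$-compatible and of contact type at infinity. The differential and the continuation maps count rigid cylinders $u:\R_\sigma\times S^1\to\hW$ that solve
\begin{equation}\label{eqn Floer}
\partial_\sigma u+J_{\sigma,\theta}\big(\partial_\theta u-X_{H_\sigma}\big)=0,\qquad\partial_\sigma H_\sigma\le0,
\end{equation}
with input at $\sigma=+\infty$ and output at $\sigma=-\infty$. For the differential, the data do not depend on $\sigma$. Every solution satisfies
\begin{equation}\label{eqn action}
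\frac{d}{d\sigma}\cA_{H_\sigma}\big(u(\sigma,\cdot)\big)\ge\int_{S^1}|\partial_\sigma u|^2\,d\theta.
\end{equation}
So the energy $E(u)=\iint|\partial_\sigma u|^2$ is at most the action of the input minus that of the output.

A \emph{window} is an interval $I=[a,b)$ or $I=(-\infty,b)$ with $a,b\in\R$. In the second case we write the superscript $I$ as ${<}b$. Let $H$ be linear at infinity. We call $H$ \textbf{$I$-non-degenerate} if all its orbits with action in the closure of $I$ are non-degenerate. Then finitely many orbits have action in $I$, and they span the complex $\CF^I(H)$.

Nothing has to be assumed about the other orbits. By \eqref{eqn action}, the action stays in $I$ along any cylinder whose ends have action in $I$, and along any broken limit of such cylinders. So the other orbits never occur, and the usual construction gives the homology $\HF^I(H)$ and functorial continuation maps $\HF^I(H)\to\HF^I(H')$ for $H\le H'$.

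\subsection{Barcode entropy from symplectic homology}

Define
\[\SH^I(W):=\varinjlim\HF^I(H),\]
where $H$ runs over the admissible $I$-non-degenerate Hamiltonians. The non-degenerate ones are cofinal, so this is the usual filtered symplectic homology. For those, $\CF^{[a,b)}=\CF^{<b}/\CF^{<a}$. Since direct limits are exact, we get an exact triangle
\begin{equation}\label{eqn triangle}
\SH^{<a}(W)\xrightarrow{\ \iota^{a,b}\ }\SH^{<b}(W)\longrightarrow\SH^{[a,b)}(W)\longrightarrow\SH^{<a}(W).
\end{equation}

Because $\alpha$ is non-degenerate, the following facts are standard; see \cite{Vit}, \cite[Chapter 9]{PRSZ} and \cite[Section 3]{CGGM}. The space $\SH^{<t}(W)$ is finite dimensional, vanishes for $t\le0$, and is left-continuous in $t$. It changes only when $t$ crosses $0$ or the period of a closed Reeb orbit, and these values form a closed discrete set. By the structure theorem \cite{CB}, the persistence module $(\SH^{<t}(W),\iota^{s,t})$ is therefore of the kind considered in Section \ref{sec persistence}. From now on $b_\epsilon(T)$ refers to this module.

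\begin{definition}[\cite{FLS}]
With $\log^+x=\log\max\{x,1\}$, set
\[\hbar^{\SH}_\epsilon(W,\lambda):=\limsup_{T\to\infty}\frac{\log^+b_\epsilon(T)}{T},\qquad\hbar^{\SH}(W,\lambda):=\lim_{\epsilon\searrow0}\hbar^{\SH}_\epsilon(W,\lambda).\]
\end{definition}

In \cite{FLS}, one counts the bars longer than $\epsilon$ after truncating the barcode at $T$. That number is $b_\epsilon(T-\epsilon)$, so the growth rate is the same.

The next lemma is our substitute for a comparison of barcodes.

\begin{lem}\label{lem factor}
Let $t\in\R$ and $\epsilon>0$. There is an admissible $K$ such that, for every admissible $(-\infty,t+\epsilon)$-non-degenerate $G$ with $G\ge K-\epsilon$,
\[\rank\iota^{t,t+\epsilon}\le\#\{\text{orbits of $G$ with action less than }t+\epsilon\}.\]
\end{lem}

\begin{proof}
As $\SH^{<t}(W)$ is finite dimensional, there is a non-degenerate admissible $K$ for which $\HF^{<t}(K)\to\SH^{<t}(W)$ is onto. Then $\iota^{t,t+\epsilon}$ has the same image as the composition
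\[\HF^{<t}(K)\longrightarrow\HF^{<t+\epsilon}(K)\longrightarrow\SH^{<t+\epsilon}(W).\]
Now $\HF^{<t}(K)=\HF^{<t+\epsilon}(K-\epsilon)$. Under this identification, the first arrow is the continuation map from $K-\epsilon$ to $K$, since a homotopy that only adds constants sends each generator to itself. So the composition is the canonical map $\HF^{<t+\epsilon}(K-\epsilon)\to\SH^{<t+\epsilon}(W)$, which factors through $\HF^{<t+\epsilon}(G)$.
\end{proof}

\section{\texorpdfstring{$\SH$}{SH}-barcode entropy of different fillings}

\begin{thm}\label{thm filling}
There is $c=c(Y,\alpha)>0$ such that, for any two Liouville fillings $(W_1,\lambda_1)$ and $(W_2,\lambda_2)$ of $(Y,\alpha)$ and any $0<\epsilon<c$,
\[\hbar^{\SH}_\epsilon(W_1,\lambda_1)=\hbar^{\SH}_\epsilon(W_2,\lambda_2).\]
Hence $\hbar^{\SH}(W_1,\lambda_1)=\hbar^{\SH}(W_2,\lambda_2)$.
\end{thm}

Every filling contains the collar $N=[\frac12,1]\times Y$. Fix a $d(r\alpha)$-compatible almost complex structure $J_0$ on $N$. The constant $c$ comes from the monotonicity lemma, applied to balls of a fixed small radius centered on $\{r=\frac34\}$.

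\begin{lem}[Monotonicity, {\cite[Proposition 4.3.1]{Sik}}]\label{lem monotonicity}
There is $c>0$ such that every non-constant proper $J_0$-holomorphic map from a connected Riemann surface without boundary to the interior of $N$, whose image meets $\{r=\frac34\}$, has area at least $c$.
\end{lem}

\begin{prop}\label{prop windows}
If $0<a<b\le a+c$, then $\SH^{[a,b)}(W_1)\cong\SH^{[a,b)}(W_2)$.
\end{prop}

\begin{proof}
Write $I=[a,b)$. We compute both sides from one direct system.

\smallskip\noindent\emph{Step 1: common Floer data.}
Define $F_k$ by the same function of $r$ for both fillings, and take $k>1/a$. The points of $W_j$ are constant orbits of $F_k-1/k$ with action $1/k<a$. The orbits with action at least $a$ lie in a compact subset of $\{r>1\}$. So a generic small $f_k$, compactly supported in $\{r>1\}$ and with $|f_k|<1/k$, makes
\[H_k:=F_k-1/k+f_k\]
$I$-non-degenerate. All generators of $\CF^I(H_k)$ lie in $\{r>1\}$. By \eqref{eqn cofinal}, any admissible Hamiltonian lies below $H_k$ for all large $k$. After passing to a subsequence, $(H_k)$ is thus increasing and cofinal for both fillings.

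Join consecutive $H_k$ by monotone homotopies that are constant on $W_j$ for each $\sigma$. Choose all almost complex structures equal to $J_0$ on $N$, and choose all data on $\{r\ge1\}$ to be the same for $j=1,2$. Every cylinder to be counted has its ends in $\{r>1\}$. The usual transversality argument \cite{FHS} therefore needs perturbations only in that region, and a generic one works for both fillings.

\smallskip\noindent\emph{Step 2: cylinders stay in $\{r>\frac34\}$.}
Let $u$ be a Floer or continuation cylinder in $\hW_j$ between orbits with action in $I$. By \eqref{eqn action}, $E(u)<b-a\le c$. Suppose that $u$ leaves $\{r>\frac34\}$. Then $r(u(z))=\frac34$ for some $z$. Let $\Sigma$ be the component of $u^{-1}(\operatorname{int}N)$ that contains $z$.

The map $u:\Sigma\to\operatorname{int}N$ is proper, because the ends of $u$ lie outside $N$. It is non-constant, since otherwise $\Sigma$ would be both open and closed in the cylinder. It is $J_0$-holomorphic, because $X_{H_\sigma}=0$ on $N$. Lemma \ref{lem monotonicity} gives $E(u)\ge\int_\Sigma u^*d\lambda_j\ge c$, a contradiction.

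\smallskip
The two sets of data agree on $\{r>\frac34\}$. Hence the complexes $\CF^I(H_k)$ and the continuation maps between them are the same for both fillings, and so are the direct limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm filling}]
By \eqref{eqn triangle}, the function $D$ of the filling $W_j$ is $D^j(a,b)=\dim\SH^{[a,b)}(W_j)$. Proposition \ref{prop windows} allows us to apply Lemma \ref{lem windows}, and we get $b^1_\epsilon(T)\le2\,b^2_\epsilon(T)+\beta_1+\beta_2$ for $0<\epsilon<c$. The same holds with the fillings exchanged, so the two growth rates are equal.
\end{proof}

\section{\texorpdfstring{$\SH$}{SH}-barcode entropy vs the topological entropy of the Reeb flow}

\subsection{Notations and sketch of the proof}

Fix a Riemannian metric on $Y$, and one on $\hW$ that is the product metric on $[1,\infty)\times Y$. Volumes in $Y\times Y$ and $\hW\times\hW$ are taken in the product metrics. Put
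\[v(T):=\max_{0\le\tau\le T}\Vol(\operatorname{graph}\mu^\tau),\qquad Q:=W\cup([1,2]\times Y).\]
The topological entropy $\htop(\mu)$ of the flow is that of the map $\mu^1$.

\begin{thm}\label{thm entropy}
For every $\epsilon>0$ there is $C$ such that $b_\epsilon(T)\le C(1+T)^2v(T+2)$ for all $T\ge0$. Consequently, $\hbar^{\SH}(W,\lambda)\le\htop(\mu)$.
\end{thm}

For a radial $H=h(r)$, let $\tau_H:\hW\to[0,\infty)$ equal $0$ on $W$ and $h'(r)$ on $\{r\ge1\}$. Then $\phi_H$ is the identity on $W$, and $\phi_H(r,y)=(r,\mu^{h'(r)}(y))$ for $r\ge1$. If $T>0$ is less than the slope of $H$, then $\{\tau_H<T\}$ is an open subset of $\hW$ contained in $Q$. We write
\[\Gamma_H^T:=\{(x,\phi_H(x)) : \tau_H(x)<T\}.\]

The plan is to apply Lemma \ref{lem factor} to a small perturbation $G$ of a very steep radial $H$. The orbits of $G$ with action at most $t+\epsilon$ will be intersection points of $\Gamma_H^{t+1}$ with a perturbed diagonal. For a good choice of perturbation, their number is at most a constant times the volume of $\Gamma_H^{t+1}$. We begin by bounding that volume independently of $H$.

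\subsection{A uniform volume bound}

\begin{lem}\label{lem volume}
There is a constant $C_1$ such that, for every $T>0$ and every radial $H$ of slope greater than $T$,
\[\Vol(\Gamma_H^T)\le C_1(1+T)\,v(T).\]
\end{lem}

\begin{proof}
The part of $\Gamma_H^T$ over $W$ is the diagonal of $W$. Its volume is a constant, which we can absorb because $v(T)\ge v(0)>0$. Let $r_*<2$ be the first point with $h'(r_*)=T$. The remaining part is parametrized by
\[f(r,y)=\big((r,y),(r,\mu^{h'(r)}(y))\big),\qquad1\le r<r_*,\quad y\in Y.\]
For fixed $r$, the image of $f(r,\cdot)$ is an isometric copy of the graph of $\mu^{h'(r)}$, so its volume is at most $v(T)$. Also $|\partial_rf|\le\sqrt2+\|R\|_\infty h''(r)$, since $h''\ge0$. The Jacobian of $f$ is at most $|\partial_rf|$ times that of $f(r,\cdot)$. So this part has volume at most
\[v(T)\int_1^{r_*}\big(\sqrt2+\|R\|_\infty h''(r)\big)\,dr\le v(T)\big(\sqrt2+\|R\|_\infty T\big).\qedhere\]
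\end{proof}

\subsection{Lagrangian tomograph}\label{sec tomograph}

For a Hamiltonian $F$ and \emph{any} point $x\in\hW$, set
\[S_F(x):=\int_0^1\big(\lambda(X_F)-F\big)\big(\theta,\phi_F^\theta(x)\big)\,d\theta.\]
If $x$ is a fixed point of $\phi_F$, this is the action of its orbit. By Cartan's formula,
\begin{equation}\label{eqn primitive}
dS_F=\phi_F^*\lambda-\lambda.
\end{equation}
For radial $H$, we have $S_H=0$ on $W$ and $S_H=rh'-h$ on $\{r\ge1\}$. Convexity gives $h(r)\le(r-1)h'(r)$, and so
\begin{equation}\label{eqn slope}
S_H\ge\tau_H.
\end{equation}

Choose compactly supported functions $g_1,\dots,g_d$ on $\hW$ whose differentials span the cotangent space at every point of $Q$. For $s\in\R^d$, put $g_s=\sum s_ig_i$ and $\psi_s=\phi_{g_s}$. Define
\[\Psi(s,x):=\big(x,\psi_s^{-1}(x)\big),\qquad\Delta^s:=\Psi(\{s\}\times\hW).\]
Since $\partial_{s_i}\Psi(0,x)=(0,-X_{g_i}(x))$, the map $\Psi$ is a submersion along $\{0\}\times Q$.

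Fix $0<\epsilon\le\frac12$. Choose a closed ball $B\subset\R^d$ about the origin, so small that $\Psi$ is a submersion along $B\times Q$ and
\begin{equation}\label{eqn small}
|g_s|<\epsilon/4,\qquad|S_{g_s}|\le\epsilon/2\qquad\text{on $\hW$, for all }s\in B.
\end{equation}
The family $\{\Delta^s\}_{s\in B}$ is our tomograph. It does not depend on any radial Hamiltonian.

Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$, with $0\le\chi'\le2$. For radial $H$ and $s\in B$, define the $1$-periodic Hamiltonian
\[G_s(\theta,\cdot):=H+\chi'(\theta)\,g_s\circ\phi_H^{-\theta}-\epsilon/2.\]

\begin{lem}\label{lem perturbation}
The Hamiltonian $G_s$ has the following properties.
\begin{enumerate}
\item It is admissible, and $G_s\ge H-\epsilon$.
\item The map $x\mapsto(\psi_s(x),x)$ is a bijection from the fixed points of $\phi_{G_s}$ to $\Delta^s\cap\operatorname{graph}\phi_H$. Non-degenerate fixed points correspond to transverse intersections.
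\item The orbit through a fixed point $x$ has action at least $\tau_H(\psi_s(x))$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eqn small}, $H-\epsilon<G_s<H$. Since $\phi_H^\theta$ preserves $r$, we have $G_s=H-\epsilon/2$ outside a compact set. This gives (1).

By the composition formula for Hamiltonian flows, the flow of $G_s$ is $\phi_H^\theta\circ\phi_{g_s}^{\chi(\theta)}$. So $\phi_{G_s}=\phi_H\circ\psi_s$, which gives (2).

For (3), we claim that
\[S_{G_s}=S_H\circ\psi_s+S_{g_s}+\epsilon/2.\]
By \eqref{eqn primitive}, both sides are primitives of $(\phi_H\circ\psi_s)^*\lambda-\lambda$. They agree for large $r$, and every component of $\hW$ contains points with large $r$, so they agree everywhere. Now apply \eqref{eqn slope} and \eqref{eqn small}.
\end{proof}

\subsection{Crofton type inequality}

The following is a version of \cite[Lemma 5.3]{CGG}.

\begin{lem}\label{lem Crofton}
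There is a constant $C_2$, depending only on the tomograph and the metric, with the following property. For every $2n$-dimensional submanifold $\Gamma$ of $\hW\times\hW$ contained in $Q\times\hW$, there is $s\in B$ such that $\Delta^s$ is transverse to $\Gamma$ and
\[\#(\Delta^s\cap\Gamma)\le C_2\Vol(\Gamma).\]
\end{lem}

\begin{proof}
The set $Z=\Psi^{-1}(\Gamma)\cap(\operatorname{int}B\times\hW)$ lies in $B\times Q$, where $\Psi$ is a submersion. So $Z$ is a submanifold of dimension $d$. The fiber of the projection $Z\to\operatorname{int}B$ over $s$ is identified with $\Delta^s\cap\Gamma$, and $s$ is a regular value exactly when this intersection is transverse. The projection is $1$-Lipschitz, so the area formula gives
\[\int_B\#(\Delta^s\cap\Gamma)\,ds\le\Vol(Z).\]

Cover the compact set $B\times Q$ by finitely many open sets $O_i$, on each of which a bi-Lipschitz diffeomorphism turns $\Psi$ into a projection $U_i\times(0,1)^{d-2n}\to U_i$ with $U_i\subset\hW\times\hW$ open. This cover is chosen independently of $\Gamma$. In these coordinates, $Z\cap O_i$ lies in $(\Gamma\cap U_i)\times(0,1)^{d-2n}$. Hence $\Vol(Z)\le C'\Vol(\Gamma)$, with $C'$ independent of $\Gamma$.

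It follows that $\#(\Delta^s\cap\Gamma)\le C'\Vol(\Gamma)/\Vol(B)$ for a set of $s$ of positive measure. By Sard's theorem, this set contains a regular value.
\end{proof}

\subsection{The proof of Theorem \ref{thm entropy}}

\begin{thm}[Yomdin, {\cite[Theorem 1.4]{Yom}}]\label{thm Yomdin}
Let $f$ be a $C^\infty$ diffeomorphism of a closed Riemannian manifold, and let $L$ be a compact $C^\infty$ submanifold. Then
\[\limsup_{k\to\infty}\frac1k\log\Vol\big(f^k(L)\big)\le\htop(f).\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm entropy}]
Fix $0<\epsilon\le\frac12$ and the corresponding tomograph. Given $t\ge0$, take $K$ from Lemma \ref{lem factor}. By \eqref{eqn cofinal}, there is a radial $H\ge K$ of slope greater than $t+1$. Take $s$ from Lemma \ref{lem Crofton}, applied to $\Gamma=\Gamma_H^{t+1}$.

By Lemma \ref{lem perturbation}(2) and (3), the orbits of $G_s$ with action at most $t+\epsilon$ correspond to distinct points of $\Delta^s\cap\Gamma_H^{t+1}$. These intersections are transverse, so $G_s$ is $(-\infty,t+\epsilon)$-non-degenerate. It is also admissible, and $G_s\ge K-\epsilon$. Lemmas \ref{lem factor}, \ref{lem Crofton} and \ref{lem volume} now give
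\begin{equation}\label{eqn main}
\begin{split}
\rank\iota^{t,t+\epsilon}&\le\#(\Delta^s\cap\Gamma_H^{t+1})\le C_2\Vol(\Gamma_H^{t+1})\\
&\le C_1C_2\,(t+2)\,v(t+1).
\end{split}
\end{equation}
The Hamiltonians $K$ and $H$ depend on $t$, but the constants $C_1$ and $C_2$ do not. Summing by means of Lemma \ref{lem ranks}, we obtain
\[b_{2\epsilon}(T)\le C_1C_2\,(T/\epsilon+1)(T+3)\,v(T+2).\]
Since $b_\epsilon(T)$ is non-increasing in $\epsilon$, this proves the first assertion for every $\epsilon>0$.

Finally, apply Theorem \ref{thm Yomdin} to the diagonal of $Y\times Y$ and the map $\id\times\mu^1$, whose topological entropy is $\htop(\mu)$. It shows that $\Vol(\operatorname{graph}\mu^k)$ has exponential growth rate at most $\htop(\mu)$. The maps $\id\times\mu^\tau$ with $0\le\tau\le1$ change volumes by a bounded factor, so $v(T)$ also has exponential growth rate at most $\htop(\mu)$. Hence $\hbar^{\SH}_\epsilon(W,\lambda)\le\htop(\mu)$ for every $\epsilon>0$. Letting $\epsilon\searrow0$ completes the proof.
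\end{proof}

\begin{remark}\label{rmk degenerate}
For a degenerate contact form, the barcode is defined in \cite{CGGM}, and Theorem \ref{thm entropy} holds with the same proof. Indeed, Lemma \ref{lem ranks} does not use local finiteness. In Lemma \ref{lem factor}, choose $K$ so that the image of $\HF^{<t}(K)$ contains a given finite-dimensional subspace of $\SH^{<t}(W)$. This bounds the rank of $\iota^{t,t+\epsilon}$ on that subspace, and the final bound in \eqref{eqn main} does not depend on the subspace.
\end{remark}

\begin{thebibliography}{CGGM26}

\bibitem[AM19]{AM} M.~R.~R. Alves and M.~Meiwes, \emph{Dynamically exotic contact spheres in dimensions $\ge7$}, Comment. Math. Helv. \textbf{94} (2019), 569--622.

\bibitem[CB15]{CB} W.~Crawley-Boevey, \emph{Decomposition of pointwise finite-dimensional persistence modules}, J. Algebra Appl. \textbf{14} (2015), 1550066.

\bibitem[CEH07]{CEH} D.~Cohen-Steiner, H.~Edelsbrunner, and J.~Harer, \emph{Stability of persistence diagrams}, Discrete Comput. Geom. \textbf{37} (2007), 103--120.

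\bibitem[CGG21]{CGG} E.~\c{C}ineli, V.~L. Ginzburg, and B.~Z. G\"urel, \emph{Topological entropy of Hamiltonian diffeomorphisms: a persistence homology and Floer theory perspective}, arXiv:2111.03983.

\bibitem[CGGM24]{CGGM} E.~\c{C}ineli, V.~L. Ginzburg, B.~Z. G\"urel, and M.~Mazzucchelli, \emph{On the barcode entropy of Reeb flows}, arXiv:2401.01421.

\bibitem[CGGM26]{Notes} E.~\c{C}ineli, V.~L. Ginzburg, B.~Z. G\"urel, and M.~Mazzucchelli, \emph{Topics in symplectic dynamics: barcode entropy}, arXiv:2605.25965.

\bibitem[Fer24]{Fer} R.~Fernandes, \emph{Barcode entropy and wrapped Floer homology}, arXiv:2410.05528.

\bibitem[FHS95]{FHS} A.~Floer, H.~Hofer, and D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. \textbf{80} (1995), 251--292.

\bibitem[FLS23]{FLS} E.~Fender, S.~Lee, and B.~Sohn, \emph{Barcode entropy for Reeb flows on contact manifolds with Liouville fillings}, arXiv:2305.04770.

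\bibitem[FS06]{FS} U.~Frauenfelder and F.~Schlenk, \emph{Fiberwise volume growth via Lagrangian intersections}, J. Symplectic Geom. \textbf{4} (2006), 117--148.

\bibitem[GGM22]{GGM} V.~L. Ginzburg, B.~Z. G\"urel, and M.~Mazzucchelli, \emph{Barcode entropy of geodesic flows}, arXiv:2212.00943.

\bibitem[GH26]{GH} W.~Gong and Z.~Hu, \emph{Fast growth of periodic orbits, translated points and short Floer bars for contactomorphisms}, arXiv:2611.29621.

\bibitem[Hei09]{Hein} D.~Hein, \emph{The Conley conjecture for irrational symplectic manifolds}, arXiv:0912.2064.

\bibitem[MS11]{MS} L.~Macarini and F.~Schlenk, \emph{Positive topological entropy of Reeb flows on spherizations}, Math. Proc. Cambridge Philos. Soc. \textbf{151} (2011), 103--128.

\bibitem[PRSZ20]{PRSZ} L.~Polterovich, D.~Rosen, K.~Samvelyan, and J.~Zhang, \emph{Topological persistence in geometry and analysis}, University Lecture Series, vol.~74, Amer. Math. Soc., 2020.

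\bibitem[PS16]{PS} L.~Polterovich and E.~Shelukhin, \emph{Autonomous Hamiltonian flows, Hofer's geometry and persistence modules}, Selecta Math. \textbf{22} (2016), 227--296.

\bibitem[Sal99]{Sal} D.~Salamon, \emph{Lectures on Floer homology}, Symplectic geometry and topology, IAS/Park City Math. Ser., vol.~7, Amer. Math. Soc., 1999, 143--229.

\bibitem[Sik94]{Sik} J.-C. Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, Holomorphic curves in symplectic geometry, Progr. Math., vol.~117, Birkh\"auser, 1994, 165--189.

\bibitem[Vit99]{Vit} C.~Viterbo, \emph{Functors and computations in Floer homology with applications, I}, Geom. Funct. Anal. \textbf{9} (1999), 985--1033.

\bibitem[Yom87]{Yom} Y.~Yomdin, \emph{Volume growth and entropy}, Israel J. Math. \textbf{57} (1987), 285--300.

\end{thebibliography}

\end{document}
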